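\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}

\title{The Exact Approximation Threshold for Penalties\\ in Time-Inconsistent Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer may add penalties to the edges of a task graph, and wants a present-biased agent to reach the target for as small a reward as possible. Albers and Kraft gave a $2$-approximation for this problem and proved that ratio $1.08192$ is NP-hard. We improve both bounds, and the new bounds meet. Let $\omega$ be the solution of $\omega e^{\omega}=e^{-3}$, and let
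$\alpha_0=2/(1+\omega)=1.9093\ldots$.
We give a polynomial-time $\alpha_0$-approximation and prove that every smaller constant ratio is NP-hard. We also improve both bounds for every fixed rational present bias $\beta\in(0,1)$, determining the threshold to within an additive $8\beta^2$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

We use the model of Kleinberg and Oren~\cite{KO}, with penalties as introduced by Albers and Kraft~\cite{AK}. A \emph{task graph} is a directed acyclic graph $G=(V,E)$ with rational edge costs $c\ge0$, a source $s$ and a target $t$, in which every node has a path to $t$. The agent has a rational \emph{present bias} $\beta\in(0,1)$. Throughout,
\[
\lambda=1-\beta .
\]
A \emph{cost configuration} assigns a penalty $p(e)\ge0$ to each edge. Given $p$, let $x(v)$ be $\beta$ times the cost of a cheapest $v$--$t$ path with respect to $c+p$. The \emph{perceived costs} of an edge and of a node $v\ne t$ are
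\[
\eta(v,w)=c(v,w)+p(v,w)+x(w),\qquad \zeta(v)=\min_{(v,w)\in E}\eta(v,w).
\]
The agent starts at $s$ and is promised a reward $r$ at $t$. At a node $v\neq t$ she quits if $\zeta(v)>\beta r$. Otherwise she takes an outgoing edge of least perceived cost. The configuration is \emph{motivating} for $r$ if she reaches $t$ however ties are broken. The problem MCC-OPT asks, given $G$ and $\beta$, for the infimum of the rewards that admit a motivating configuration.

Let $\val(p)$ be the maximum of $\zeta(v)$ over the nodes $v\ne t$ that the agent can reach if she never quits. Then $p$ is motivating for $r$ exactly when $\val(p)\le\beta r$. So, up to the factor $\beta$, the problem is to find
\[
\OPT=\inf_p\val(p).
\]
An $\alpha$-approximation algorithm outputs a configuration $p$ with $\val(p)\le\alpha\cdot\OPT$.

\subsection{Previous results}

If the designer may only delete edges, the best achievable ratio on graphs with $|V|$ nodes is $\Theta(\sqrt{|V|})$ unless $\mathrm P=\mathrm{NP}$~\cite{AKsub}. For penalties, Albers and Kraft~\cite{AK} proved the following.
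\begin{itemize}
\item MCC-OPT has a polynomial-time $2$-approximation. This is their main result. Their comparison of penalties with deletions also yields the ratio $1/\beta$.
\item MCC-OPT is NP-hard to approximate within $1+\beta(1-\beta)^4$. This bound is largest at $\beta=1/5$, where it equals $1.08192$.
\end{itemize}
To our knowledge neither bound has been improved. Both were carried over to an uncertain bias in~\cite{AKunc}, and later papers quote the factor $2$~\cite{FFG,DFI}. Recent work on guiding present-biased agents studies the parameterized complexity of deleting and adding edges~\cite{BDIS}.

\subsection{New results}

Let $\omega=0.047478\ldots$ be the real solution of $\omega e^\omega=e^{-3}$, and put
\[
\alpha_0=\frac{2}{1+\omega}=1.9093\ldots
\]

\begin{theorem}\label{thm:main}
MCC-OPT has a deterministic polynomial-time $\alpha_0$-approximation. For every constant $\alpha<\alpha_0$, it is NP-hard to approximate $\OPT$ within $\alpha$.
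\end{theorem}

For a fixed bias, define $\alpha^+(\beta)$ and $\alpha^-(\beta)$ by
\begin{equation}\label{eq:alphas}
\frac1{\alpha^+(\beta)}=\frac1{2-\beta}+\max_{k\ge1}\frac{k\beta+\beta-1}{1+\lambda^{-2k-1}},
\qquad
\frac1{\alpha^-(\beta)}=\frac1{2-\beta}+\max_{k\ge1}\frac{k\beta+\beta\lambda^{-2}-1}{1+\lambda^{-2k-1}},
\end{equation}
where $k$ ranges over integers. Both maxima exist and are positive, because the terms are positive for large $k$ and tend to $0$.

\begin{theorem}\label{thm:fixed}
Fix a rational $\beta\in(0,1)$. MCC-OPT with bias $\beta$ has a polynomial-time $\alpha^+(\beta)$-approximation, and it is NP-hard to approximate within any constant $\alpha<\alpha^-(\beta)$. Moreover,
\[
1+\beta(1-\beta)^4<\alpha^-(\beta)\le\alpha^+(\beta)<\min\{\alpha_0,\,2-\beta\},
\qquad \alpha^+(\beta)-\alpha^-(\beta)\le8\beta^2 .
\]
\end{theorem}

Since $2-\beta<\min\{2,1/\beta\}$, both earlier bounds are improved for every bias. The table gives some values, with hardness rounded down and algorithmic ratios rounded up.
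\begin{center}
\begin{tabular}{l|cccc}
 & $\beta=1/2$ & $\beta=1/5$ & $\beta=1/10$ & $\beta$ in the input\\ \hline
hardness in \cite{AK} & 1.031 & 1.081 & 1.065 & 1.08192\\
hardness here & 1.200 & 1.717 & 1.818 & $\alpha_0$\\
algorithm here & 1.467 & 1.735 & 1.823 & $\alpha_0$\\
algorithm in \cite{AK} & 2 & 2 & 2 & 2
\end{tabular}
\end{center}
We do not determine the exact threshold for an individual value of $\beta$.

\subsection{Ideas and credit}

From~\cite{AK} we take the minmax-path lower bound on $\OPT$, and the idea of working in the union of that path with a tree of cheapest paths. Our penalty rule is new. We process the graph backwards, and let the agent leave the path unless she would then meet a \emph{barrier}, an edge whose perceived cost exceeds the budget. A barrier makes the detour look expensive in advance. So the more barriers a plan contains, the less penalty is needed to deter the next detour. A potential function measures this effect exactly.

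The hardness proof shows that this worst case can be forced. As in~\cite{AK}, the agent's walk encodes a truth assignment, and a visited literal node needs a penalty that spoils earlier plans through it. We also use their method of fencing the agent onto a path, and the procrastination pattern of Akerlof~\cite{Ak} in the graph form of~\cite{KO}. The new ingredient is a recursive composition. Each clause gets its own copy of the whole formula, and the loss caused by a violated clause is amplified in that copy. A constant number of levels suffices. The reduction is from plain 3-SAT and does not use the PCP theorem.

\section{Preliminaries}

Write $(a)_+=\max\{a,0\}$. The shortest-path recursion $x(v)=\min_w\{\beta c(v,w)+\beta p(v,w)+x(w)\}$ can be rewritten as
\begin{equation}\label{eq:rec}
x(v)=\min_{(v,w)\in E}\bigl\{\beta\,\eta(v,w)+\lambda\,x(w)\bigr\}\qquad(v\ne t).
\end{equation}

The same functions govern the algorithm and the reduction. For an integer $k\ge0$ and $\theta\in(0,1]$, let $\theta_k=\lambda^{2k+1}$ and
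\begin{equation}\label{eq:Nk}
N_k(\theta)=1-\lambda\theta-\beta\sum_{j=0}^{k-1}(\theta_j-\theta)
=\frac{1+\theta_k}{1+\lambda}+(k\beta-\lambda)\theta,
\qquad R_k(\theta)=\frac{N_k(\theta)}{1+\theta}.
\end{equation}
Since $\theta_j$ decreases to $0$,
\begin{equation}\label{eq:N}
N(\theta):=\min_{k\ge0}N_k(\theta)=1-\lambda\theta-\beta\sum_{j\ge0}(\theta_j-\theta)_+ .
\end{equation}
We have $N(\theta_k)=N_k(\theta_k)$, and $N_{k-1}(\theta_k)=N_k(\theta_k)+\beta(\lambda^{-2}-1)\theta_k$ for $k\ge1$. Hence \eqref{eq:alphas} says that
\begin{equation}\label{eq:R}
\frac1{\alpha^+}=\max_{k\ge1}R_k(\theta_k),\qquad
\frac1{\alpha^-}=\max_{k\ge1}R_{k-1}(\theta_k).
\end{equation}
Here and below we omit the argument $\beta$.

\begin{lemma}\label{lem:num}
For every $\beta\in(0,1)$ the following hold.
\begin{enumerate}
\item[(a)] $N(\omega)\ge\frac12(1+\omega)^2+\beta/8$.
\item[(b)] $1+\beta\lambda^4<\alpha^-\le\alpha^+<\min\{\alpha_0,2-\beta\}$, and $\alpha^+-\alpha^-\le8\beta^2$.
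\item[(c)] If $k\ge0$ and $\theta_{k+1}\le\theta\le\theta_k$, then $R_k(\theta)\le1/\alpha^-$.
\end{enumerate}
Furthermore, $\alpha^-(\beta)\to\alpha_0$ as $\beta\to0$.
\end{lemma}

\begin{proof}
(a) Fix $k\ge0$ and let $y=\theta_k$. Since $\beta\ge\lambda\ln(1/\lambda)$,
\[
k\beta-\lambda\ge(k+\tfrac12)\beta-1\ge\tfrac\lambda2\ln(1/y)-1 .
\]
Also $1/(1+\lambda)\ge\frac12+\frac\beta4$ and $y/(1+\lambda)\ge\lambda y/2$. The function $y+\omega\ln(1/y)$ is smallest at $y=\omega$, where it equals $\omega(4+\omega)$ because $\ln(1/\omega)=3+\omega$. Therefore
\[
N_k(\omega)\ge\frac12+\frac\beta4+\frac\lambda2\,\omega(4+\omega)-\omega
=\frac{(1+\omega)^2}2+\beta\Bigl(\frac14-\frac{\omega(4+\omega)}2\Bigr).
\]
The last bracket exceeds $1/8$, as $\omega<e^{-3}<1/20$.

(b) The maxima in \eqref{eq:alphas} are positive, so $\alpha^+<2-\beta$. Comparing them term by term gives
\begin{equation}\label{eq:diff}
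0\le\frac1{\alpha^-}-\frac1{\alpha^+}\le\beta(\lambda^{-2}-1)\lambda^3\le2\beta^2 ,
\end{equation}
and so $0\le\alpha^+-\alpha^-\le8\beta^2$.

Each $R_k$ is a ratio of affine functions and hence monotone, and $R_0$ is decreasing. The function $N(\theta)/(1+\theta)$ equals $R_0$ on $[\theta_0,1]$, and equals $R_k$ on $[\theta_k,\theta_{k-1}]$ for $k\ge1$. Its value at $\theta_0$ is $\beta<1/(2-\beta)<1/\alpha^+$. By \eqref{eq:R},
\begin{equation}\label{eq:max}
\frac{N(\theta)}{1+\theta}\le\frac1{\alpha^+}\qquad\text{for all }\theta\in(0,1].
\end{equation}
Taking $\theta=\omega$ and using (a) gives $\alpha^+<\alpha_0$.

For the lower bound on $\alpha^-$, first note that $R_0(\theta_1)<1/(1+\lambda^3)$. For $k\ge2$,
\[
N_{k-1}(\theta_k)\le N_1(\theta_k)=1-\beta\lambda+(1-2\lambda)\theta_k\le(1-\beta\lambda)(1+\theta_k).
\]
So $\alpha^-\ge\min\{1+\lambda^3,\,1+\beta\lambda\}>1+\beta\lambda^4$.

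(c) By monotonicity it suffices to check the endpoints. At $\theta_{k+1}$ use \eqref{eq:R}. At $\theta_k$ use \eqref{eq:max} and \eqref{eq:diff}.

For the limit, fix $k\ge1$ and let $\tau=(k+\frac12)\beta$, so that $\lambda^{-2k-1}\ge e^{2\tau}$. We have $\omega e^{2\tau}=e^{2\tau-3-\omega}\ge2\tau-2-\omega$, that is, $\tau-1\le\frac\omega2(1+e^{2\tau})$. Hence
\[
\frac{k\beta+\beta-1}{1+\lambda^{-2k-1}}=\frac{\tau-1+\beta/2}{1+\lambda^{-2k-1}}\le\frac\omega2+\frac\beta4 .
\]
With (b) and \eqref{eq:diff} this gives
\[
\frac{1+\omega}2<\frac1{\alpha^-}\le\frac1{2-\beta}+\frac\omega2+\frac\beta4+2\beta^2,
\]
and the right side tends to $(1+\omega)/2$.
\end{proof}

\section{The algorithm}

Let $x_0$ be the function $x$ when there are no penalties. Following~\cite{AK}, let $P$ be an $s$--$t$ path that minimizes
\[
\max_{(v,w)\in P}\{c(v,w)+x_0(w)\},
\]
and let $\varrho$ be the minimum. This is a bottleneck path problem, solvable in polynomial time. Penalties never decrease perceived costs, and the agent must walk along some $s$--$t$ path. So $\varrho\le\OPT$.

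\begin{proposition}\label{prop:alg}
Given $G$, $\beta$ and rationals $\theta\in(0,1]$ and $\nu$ with $0<\nu\le N(\theta)$, one can compute in polynomial time a configuration of value at most $(1+\theta)\varrho/\nu$.
\end{proposition}

We may delete edges, provided every node other than $t$ keeps an outgoing edge. Indeed, once the penalties on the kept edges are fixed, give each deleted edge a penalty larger than the sum of $c+p$ over all kept edges. Such an edge lies on no cheapest path to $t$ and is never chosen by the agent.

If $\varrho=0$, then $P$ has cost $0$, and we delete all other edges out of nodes of $P$. Otherwise we scale the costs so that $\varrho=\nu$. Put
\[
A=1+\theta,\qquad H=1-\lambda\theta .
\]
We must find a configuration of value at most $A$. The edges of $P$ will satisfy the stronger bound $H$.

\subsection{The penalty rule}

For each $v\ne t$, fix a successor $v^*$ on a cheapest $v$--$t$ path without penalties. Thus $x_0(v)=\beta c(v,v^*)+x_0(v^*)$. For $v\ne t$ on $P$, let $v^+$ be its successor on $P$. Let $Q(v)$ be the path $v,v^*,v^{**},\ldots$, stopped at the first node after $v$ that lies on $P$.

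Set $x(t)=0$ and process the other nodes in reverse topological order. When $v$ is processed, the values of $x$ at all later nodes are final.
\begin{enumerate}
\item If $v\notin P$, or if $v\in P$ and $v^*=v^+$, keep only the edge $(v,v^*)$ out of $v$, with no penalty.
\item Otherwise, call an edge $(u,u^*)$ of $Q(v)$ a \emph{barrier} if $c(u,u^*)+x(u^*)>A$.
\begin{enumerate}
\item If $Q(v)$ has no barrier, keep only $(v,v^*)$, with no penalty.
\item If it has one, choose any barrier $(u,u^*)$. Keep only $(v,v^+)$, with no penalty, and $(v,v^*)$, with penalty
\[
\pi=\bigl(\lambda(1-x(u^*))-\theta\bigr)_+ .
\]
\end{enumerate}
\end{enumerate}
Then compute $x(v)$ from the kept edges.

The procedure uses polynomially many arithmetic operations. Processing a node multiplies the common denominator of the computed values by at most the square of a common denominator of $\beta$, $\theta$ and the scaled costs. Also $\pi\le1$. So all numbers have polynomial bit length.

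\subsection{Analysis}

For $\xi\ge0$ define
\[
F(\xi)=\beta\sum_{j\ge0}\bigl(\lambda^{2j+1}(1-\xi)-\theta\bigr)_+,\qquad \Phi(\xi)=\xi+F(\xi).
\]
Informally, $F(\xi)$ bounds the discounted penalty that a plan of discounted cost $\xi$ can still collect as it is extended backwards. The function $F$ is nonnegative, continuous and piecewise linear. Its slopes lie between $-\beta\sum_j\lambda^{2j+1}=-\lambda/(1+\lambda)$ and $0$. Hence
\begin{equation}\label{eq:lip}
\Phi(\xi)\le\Phi(\xi+d)\le\Phi(\xi)+d\qquad(\xi,d\ge0).
\end{equation}
By \eqref{eq:N} we have $N(\theta)=H-F(0)$. Since $\varrho=\nu\le N(\theta)$,
\begin{equation}\label{eq:budget}
\varrho+F(0)\le H .
\end{equation}

\begin{lemma}\label{lem:pot}
Every node $v$ satisfies $\Phi(x(v))\le x_0(v)+F(0)$.
\end{lemma}

\begin{proof}
We use induction in the order of processing. Equality holds at $t$. The edge $(v,v^*)$ is always kept. If it has no penalty, then $x(v)\le\beta c(v,v^*)+x(v^*)$. By \eqref{eq:lip} and induction,
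\[
\Phi(x(v))\le\beta c(v,v^*)+x_0(v^*)+F(0)=x_0(v)+F(0).
\]

Otherwise rule 2(b) was applied with $\pi>0$. Let $(u,u^*)$ be the chosen barrier and let $\xi=x(u^*)$, so that $\pi=\lambda(1-\xi)-\theta$. Put
\[
D=x_0(v)-x_0(u^*),\qquad D_0=\beta(A-\xi).
\]
The number $D$ is $\beta$ times the original cost of $Q(v)$ from $v$ to $u^*$. This subpath contains the barrier, so $D\ge\beta c(u,u^*)>D_0$. Its interior nodes are off $P$, so only its first edge has a penalty. Therefore
\[
x(v)\le\xi+D+\beta\pi=\xi'+(D-D_0),\qquad\text{where }\xi'=\xi+D_0+\beta\pi .
\]
Substituting $A=1+\theta$ and the value of $\pi$ gives $\xi'=\xi+\beta(1+\lambda)(1-\xi)$, that is,
\[
1-\xi'=\lambda^2(1-\xi).
\]
So the sum defining $F(\xi')$ is the sum defining $F(\xi)$ without its first term, and $F(\xi')=F(\xi)-\beta\pi$. It follows that $\Phi(\xi')=\Phi(\xi)+D_0$. By \eqref{eq:lip} and induction,
\[
\Phi(x(v))\le\Phi(\xi')+D-D_0=\Phi(\xi)+D\le x_0(u^*)+F(0)+D=x_0(v)+F(0).\qedhere
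\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Since $F\ge0$, Lemma~\ref{lem:pot} gives $x(v)\le x_0(v)+F(0)$ for all $v$. By \eqref{eq:budget}, every edge of $P$ satisfies
\begin{equation}\label{eq:Pedge}
c(v,v^+)+x(v^+)\le\varrho+F(0)\le H<A .
\end{equation}
We show that from any node $v\ne t$ of $P$, the agent reaches a later node of $P$ without perceiving a cost above $A$. Since she starts on $P$, this proves the proposition.

Under rule 1 she takes $(v,v^+)$, and \eqref{eq:Pedge} applies. Under rule 2(a) she has no choice but to follow $Q(v)$, which has neither penalties nor barriers.

Under rule 2(b) we claim that $\eta(v,v^*)>H$. By \eqref{eq:Pedge}, she then takes $(v,v^+)$ at perceived cost at most $H$. Let $(u,u^*)$ be the chosen barrier and let $\xi=x(u^*)$. If $u=v$, then $\eta(v,v^*)>A>H$. If $u\ne v$, the nodes of $Q(v)$ from $v^*$ to $u$ are off $P$, and each has only one kept outgoing edge. Hence
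\[
x(v^*)\ge\beta c(u,u^*)+\xi>\beta A+\lambda\xi ,
\]
and so
\[
\eta(v,v^*)\ge\pi+x(v^*)>\lambda(1-\xi)-\theta+\beta(1+\theta)+\lambda\xi=1-\lambda\theta=H.\qedhere
\]
\end{proof}

\subsection{The algorithmic parts of Theorems~\ref{thm:main} and~\ref{thm:fixed}}\label{sec:algend}

For fixed $\beta$, let $k$ attain the first maximum in \eqref{eq:R}. Apply Proposition~\ref{prop:alg} with the rational constants $\theta=\theta_k$ and $\nu=N(\theta_k)$. The ratio is $1/R_k(\theta_k)=\alpha^+(\beta)$.

If $\beta$ is part of the input, compute a rational $\theta\in[\omega,\omega+\beta/24]$. This requires $O(1+\log(1/\beta))$ bits of the constant $\omega$ and takes polynomial time. Let $\nu=\frac12(1+\theta)^2$. Each $N_k$ has slope at least $-1$, so Lemma~\ref{lem:num}(a) gives
\[
N(\theta)\ge\tfrac12(1+\omega)^2+\tfrac\beta8-(\theta-\omega)\ge\tfrac12(1+\omega)^2+2(\theta-\omega)\ge\nu .
\]
Proposition~\ref{prop:alg} now gives the ratio $(1+\theta)/\nu=2/(1+\theta)\le\alpha_0$.

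\section{Hardness}

\begin{proposition}\label{prop:hard}
Fix rationals $\beta\in(0,1)$, $A\in(1,\alpha^-(\beta))$ and $\varepsilon>0$. From a 3-CNF formula $\varphi$ one can construct in polynomial time a task graph such that, for bias $\beta$,
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\OPT\le1+\varepsilon$;
\item if $\varphi$ is unsatisfiable, then $\OPT\ge A$.
\end{itemize}
\end{proposition}

\subsection{The numbers}

The graph will contain \emph{signal nodes} of levels $0,\ldots,L$. If $\varphi$ is satisfiable, the designer can keep $x\le a_i$ at every signal of level $i$. If it is not, every configuration of value below $A$ has $x\ge b_i$ at some signal of level $i$. We first choose the numbers $a_i$ and $b_i$. They do not depend on $\varphi$.

\begin{definition}\label{def:ladder}
A \emph{ladder} is a sequence of rational pairs $(a_i,b_i)$, $0\le i\le L$, such that $a_0=b_0=\beta A$, all $a_i\le1$, and the following holds. For each $i\ge1$ there are indices $f(i),g(i)<i$ such that, with
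\[
H_i=1+b_{g(i)}-a_{g(i)},\qquad \mu_i=\beta H_i+\lambda b_{f(i)},
\]
we have $b_{f(i)}\le H_i\le A$ and
\begin{equation}\label{eq:ladder}
a_i=a_{f(i)}+\beta(A-\mu_i),\qquad b_i=\mu_i+\beta(A-\mu_i).
\end{equation}
The \emph{height} of the ladder is $1+b_L-a_L$.
\end{definition}

Note that $b_{f(i)}\le H_i\le A$ implies $\mu_i\le A$.

\begin{lemma}\label{lem:ladder}
There is a ladder of height at least $A$.
\end{lemma}

\begin{proof}
We have $\beta A<\beta(2-\beta)<1$, so the single pair $(\beta A,\beta A)$ is a ladder of height $1$. Let $\kappa=1-A/\alpha^->0$. It suffices to extend any ladder of height $H\in[1,A)$ to one of height at least $H+\kappa$. Put
\[
\theta=\frac{A-H}{\lambda A+H},\qquad Z=\frac A{1+\theta},\qquad\text{so that}\quad A=Z(1+\theta),\quad H=Z(1-\lambda\theta).
\]
From $\beta A\le H<A$ we get $0<\theta\le\lambda=\theta_0$. Choose $k\ge0$ with $\theta_{k+1}<\theta\le\theta_k$.

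Starting from $a^{(0)}=b^{(0)}=\beta A$, define for $0\le j<k$
\[
\mu^{(j)}=\beta H+\lambda b^{(j)},\qquad
a^{(j+1)}=a^{(j)}+\beta(A-\mu^{(j)}),\qquad
b^{(j+1)}=\mu^{(j)}+\beta(A-\mu^{(j)}).
\]
Append the pairs $(a^{(j)},b^{(j)})$, $1\le j\le k$, to the ladder. For each new pair, let $g$ be the last index of the old ladder. Let $f$ be $0$ for the first new pair, and the preceding index for the others. Then $H_i=H$ for every new index $i$, and \eqref{eq:ladder} holds. It remains to check the inequalities and the height.

We have $H-b^{(0)}=Z(\lambda-\theta)$ and
\[
H-b^{(j+1)}=\lambda^2(H-b^{(j)})-\beta(A-H)=\lambda^2(H-b^{(j)})-Z(1-\lambda^2)\theta .
\]
By induction, $H-b^{(j)}=Z(\theta_j-\theta)\ge0$ for $0\le j\le k$. In particular $b_{f(i)}\le H_i\le A$ for every new index $i$.

Let $\delta^{(j)}=b^{(j)}-a^{(j)}$. Then $\delta^{(0)}=0$ and $\delta^{(j+1)}-\delta^{(j)}=\mu^{(j)}-b^{(j)}=\beta(H-b^{(j)})$. By \eqref{eq:Nk} and Lemma~\ref{lem:num}(c),
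\[
H-\delta^{(k)}=Z\Bigl(1-\lambda\theta-\beta\sum_{j<k}(\theta_j-\theta)\Bigr)=A\,R_k(\theta)\le1-\kappa .
\]
Since $H\ge1$, this forces $k\ge1$. The new height is $1+\delta^{(k)}\ge H+\kappa$. Finally, the $a^{(j)}$ are nondecreasing, and $a^{(k)}=b^{(k)}-\delta^{(k)}\le H-\delta^{(k)}\le1$.
\end{proof}

Fix such a ladder. Its length $L$ is a constant that depends only on $\beta$ and $A$.

\subsection{The graph}

Let $\varphi$ have $n\ge1$ variables and clauses $C_1,\ldots,C_m$, with $m\ge1$. A \emph{word} is a sequence over $\{1,\ldots,m\}$ of length at most $L$. We write $\emptyset$ for the empty word, $\sigma j$ for $\sigma$ followed by $j$, and $\sigma[i]$ for the prefix of $\sigma$ of length $i$. Every word counts as a prefix of itself. Put
\[
\gamma=\lambda\varepsilon/2,\qquad K=\lceil A/(\beta\gamma)\rceil .
\]

For every word $\tau$ there is a \emph{signal} $z_\tau$ and a \emph{pad} $y_\tau$. All other nodes belong to the \emph{backbone}. Edges from the backbone to signals or pads are called \emph{exits}, and all exits cost $0$.

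\paragraph{The backbone.}
It is built from pieces, each with a first and a last node. To \emph{chain} pieces means to join the last node of each to the first node of the next by an edge of cost $0$.
\begin{itemize}
\item A \emph{corridor for $\tau$} is a path $q_0,q_1,\ldots,q_K$ whose edges cost $\gamma$ each. Every node of the corridor has an exit to $y_\tau$.

\item Let $\sigma$ be a word of length $i-1$, where $1\le i\le L$, and let $X$ be a variable. The \emph{switch} for $(\sigma,X)$ has a first node with edges of cost $0$ to two \emph{literal nodes}, $v_{\sigma,X}$ and $v_{\sigma,\neg X}$. Each literal node has an exit to $z_{\sigma[f(i)]}$. Both also have an edge of cost $0$ to the first node of one new corridor for $\sigma[g(i)]$. The last node of this corridor is the last node of the switch.

The \emph{selector} $S_\sigma$ is the chain of the $n$ switches for $\sigma$.

\item If $|\sigma|=L$, the \emph{block} $B_\sigma$ is a single \emph{test node} chained to a new corridor for $\sigma$. If $|\sigma|<L$, the block $B_\sigma$ is the chain
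\[
B_{\sigma1},\ B_{\sigma2},\ \ldots,\ B_{\sigma m},\ S_\sigma .
\]
\end{itemize}
The backbone is $B_\emptyset$ chained to $t$. The source $s$ is the first node of $B_\emptyset$.

\paragraph{Edges out of pads and signals.}
\begin{itemize}
\item The pad $y_\tau$ has a single outgoing edge, to $z_\tau$, of cost $(1-a_{|\tau|})/\beta$.
\item The signal $z_\emptyset$ has a single outgoing edge, to $t$, of cost $A$.
\item If $|\sigma j|=i\ge1$, the signal $z_{\sigma j}$ has an edge of cost $A-\mu_i$ to $v_{\sigma,\ell}$ for each literal $\ell$ of $C_j$.
\end{itemize}

All costs are nonnegative rational constants. The graph has size $O(nm^L)$, where the hidden constant depends on $\beta$, $A$ and $\varepsilon$. To see that it is acyclic, list the backbone in its natural order and insert $y_\tau,z_\tau$ directly after the last node of $B_\tau$. Every exit to $y_\tau$ or $z_\tau$ starts in $B_\tau$, and $S_\sigma$ comes after $B_{\sigma j}$, so all edges point forward. Every node has a path to $t$. Nodes that cannot be reached from $s$ have no effect on the agent and may be discarded.

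The nesting of the blocks limits how far the agent can jump. Let $\widehat B_\sigma$ consist of the nodes of $B_\sigma$ together with all $y_\tau,z_\tau$ such that $\tau$ properly extends $\sigma$.

\begin{lemma}\label{lem:nest}
An edge that leaves $\widehat B_\sigma$ is either the backbone edge out of the last node of $B_\sigma$, or an exit to $y_\tau$ or $z_\tau$ for a prefix $\tau$ of $\sigma$.
\end{lemma}

\begin{proof}
Only one backbone edge leaves $B_\sigma$. An exit from $B_\sigma$ starts in a selector $S_{\sigma'}$, or in a block $B_{\sigma'}$ with $|\sigma'|=L$, where $\sigma$ is a prefix of $\sigma'$. It ends in $y_\tau$ or $z_\tau$ for a prefix $\tau$ of $\sigma'$. So either $\tau$ is a prefix of $\sigma$, or $\tau$ properly extends $\sigma$ and the exit stays in $\widehat B_\sigma$. Finally, if $\tau=\tau'j$ properly extends $\sigma$, then $y_\tau$ leads only to $z_\tau$, and $z_\tau$ leads only into $S_{\tau'}$, which is part of $B_\sigma$.
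\end{proof}

\subsection{Satisfiable formulas}

Fix a satisfying assignment. Let $P$ be the backbone path from $s$ to $t$ that passes through the \emph{false} literal node of every switch. We fence the agent onto $P$. Process the nodes $v$ of $P$ backwards, and give each edge $(v,w)$ that is not an edge of $P$ the penalty $(1+\varepsilon-c(v,w)-x(w))_+$. No other edge gets a penalty. Since the graph is acyclic, $x(w)$ is already final when it is used. So each such edge has
\begin{equation}\label{eq:fence}
\eta(v,w)=\max\{1+\varepsilon,\ c(v,w)+x(w)\}.
\end{equation}

We claim that $x(z_\tau)\le a_{|\tau|}$ for every word $\tau$. First, $x(z_\emptyset)=\beta A=a_0$. Now let $\tau=\sigma j$ have length $i$, and let $\ell$ be a true literal of $C_j$. Neither $z_\tau$ nor $v_{\sigma,\ell}$ lies on $P$, so the path $z_\tau,v_{\sigma,\ell},z_{\sigma[f(i)]}$ carries no penalty. By induction and \eqref{eq:ladder},
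\[
x(z_\tau)\le\beta(A-\mu_i)+a_{f(i)}=a_i .
\]
This proves the claim. It follows that $x(z_\tau)\le1$ and $x(y_\tau)\le1$ for all $\tau$.

By \eqref{eq:fence}, every exit from a node of $P$ therefore has perceived cost exactly $1+\varepsilon$. If a node $v$ of $P$ has an exit, \eqref{eq:rec} gives
\[
x(v)\le\beta(1+\varepsilon)+\lambda=1+\beta\varepsilon .
\]
If a node $v\ne t$ of $P$ has no exit, the edge of $P$ out of $v$ costs $0$. So, by backward induction, $x(v)\le1+\beta\varepsilon$ for all nodes $v$ of $P$.

Every edge of $P$ thus has perceived cost at most $\gamma+1+\beta\varepsilon<1+\varepsilon$. By \eqref{eq:fence}, the agent strictly prefers it to every alternative. She follows $P$, and $\OPT\le1+\varepsilon$.

\subsection{Unsatisfiable formulas}

Let $\varphi$ be unsatisfiable, and suppose that some configuration has value less than $A$. Fix an $s$--$t$ path $W$ that the agent can take under this configuration. Every edge $(v,w)$ of $W$ satisfies $\eta(v,w)=\zeta(v)<A$.

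Call a word $\sigma$ \emph{bad} if
\begin{enumerate}
\item[(i)] $W$ visits the first node of $B_\sigma$, and
\item[(ii)] for every prefix $\tau$ of $\sigma$, the path $W$ avoids $z_\tau$, and $x(z_\tau)\ge b_{|\tau|}$.
\end{enumerate}
The empty word is bad. Indeed, $W$ starts at $s$, we have $x(z_\emptyset)\ge\beta A=b_0$, and $W$ avoids $z_\emptyset$ because $\zeta(z_\emptyset)\ge A$.

Let $\tau$ be a prefix of a bad word, and let $q_0$ be the first node of a corridor for $\tau$. A path from $q_0$ to $t$ either uses all $K$ edges of the corridor, which cost at least $A/\beta$ in total, or passes through $y_\tau$ and $z_\tau$. Hence
\begin{equation}\label{eq:corr}
x(q_0)\ge\min\{A,\ 1-a_{|\tau|}+b_{|\tau|}\}.
\end{equation}

\begin{lemma}\label{lem:bad}
If $\sigma$ is bad and $|\sigma|<L$, then $\sigma j$ is bad for some $j$.
\end{lemma}

\begin{proof}
Let $i=|\sigma|+1$.

\emph{Step 1: every literal node $v$ of $S_\sigma$ that $W$ visits has $x(v)\ge\mu_i$.}
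The node $v$ has two successors. One is $z=z_{\sigma[f(i)]}$. By (ii), $W$ avoids $z$, and $x(z)\ge b_{f(i)}$. The other is the first node $q_0$ of a corridor for $\sigma[g(i)]$. By \eqref{eq:corr} and $H_i\le A$, we have $x(q_0)\ge H_i$. Since $W$ continues from $v$ to $q_0$,
\[
\zeta(v)=\eta(v,q_0)\ge H_i .
\]
Both successors of $v$ have $x\ge b_{f(i)}$, because $H_i\ge b_{f(i)}$. Now \eqref{eq:rec} gives $x(v)\ge\beta H_i+\lambda b_{f(i)}=\mu_i$.

\emph{Step 2: $W$ avoids $z_{\sigma j}$ for every $j$.}
Otherwise $W$ would continue from $z_{\sigma j}$ to a literal node $v$ of $S_\sigma$. By Step 1, this edge would have perceived cost at least $(A-\mu_i)+\mu_i=A$, which is impossible.

\emph{Step 3: $W$ visits the first nodes of $B_{\sigma1},\ldots,B_{\sigma m}$, and exactly one literal node in each switch of $S_\sigma$.}
By (ii) and Step 2, $W$ avoids $z_\tau$ whenever $\tau$ is a prefix of some $\sigma j$. It then also avoids $y_\tau$, whose only successor is $z_\tau$. By (i), $W$ visits the first node of $B_{\sigma1}$.

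Suppose $W$ visits the first node of $B_{\sigma j}$. It must later leave $\widehat B_{\sigma j}$, since it ends at $t$. By Lemma~\ref{lem:nest}, it can do so only along the backbone edge to the first node of $B_{\sigma(j+1)}$, or of $S_\sigma$ if $j=m$. By induction, $W$ visits all these first nodes. Every exit from $S_\sigma$ leads to $y_\tau$ or $z_\tau$ for a prefix $\tau$ of $\sigma$. So $W$ traverses all of $S_\sigma$ along the backbone, and visits exactly one literal node in each switch.

\emph{Step 4: the choice of $j$.}
Declare a literal $\ell$ false if $W$ visits $v_{\sigma,\ell}$. By Step 3 this defines a truth assignment. Since $\varphi$ is unsatisfiable, some clause $C_j$ has only false literals. Then $W$ visits every successor of $z_{\sigma j}$. By Step 1 and \eqref{eq:ladder},
\[
x(z_{\sigma j})\ge\beta(A-\mu_i)+\mu_i=b_i .
\]
Together with Steps 2 and 3, this shows that $\sigma j$ is bad.
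\end{proof}

By Lemma~\ref{lem:bad} there is a bad word $\sigma$ of length $L$. The path $W$ visits the test node $v$ of $B_\sigma$. The only successor of $v$ is the first node $q_0$ of a corridor for $\sigma$. The ladder has height at least $A$, so \eqref{eq:corr} gives $\zeta(v)\ge x(q_0)\ge A$. This is a contradiction. Hence $\OPT\ge A$, and Proposition~\ref{prop:hard} is proved.

\subsection{The hardness parts of Theorems~\ref{thm:main} and~\ref{thm:fixed}}

Let $\beta$ be rational and let $1\le\alpha<\alpha^-(\beta)$. Choose rationals $A\in(\alpha,\alpha^-(\beta))$ and $\varepsilon>0$ with $\alpha(1+\varepsilon)<A$. By Proposition~\ref{prop:hard}, approximating $\OPT$ within $\alpha$ decides 3-SAT. Together with Section~\ref{sec:algend} and Lemma~\ref{lem:num}(b), this proves Theorem~\ref{thm:fixed}.

Now let $\alpha<\alpha_0$. By the limit in Lemma~\ref{lem:num}, some rational $\beta$ has $\alpha^-(\beta)>\alpha$. Approximation within $\alpha$ is then NP-hard already for that fixed bias. Together with Section~\ref{sec:algend}, this proves Theorem~\ref{thm:main}.\qed

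\paragraph{Tie-breaking.}
The agent never faces a tie under the configurations we construct, and the argument for unsatisfiable formulas uses only one of her possible paths. Both theorems therefore hold for every tie-breaking rule, including one that favours the designer.

\begin{thebibliography}{9}

\bibitem{Ak}
G.~A. Akerlof.
Procrastination and obedience.
\emph{American Economic Review} 81(2):1--19, 1991.

\bibitem{AK}
S.~Albers and D.~Kraft.
On the value of penalties in time-inconsistent planning.
In \emph{Proc.\ ICALP 2017}, LIPIcs 80, Article 10. arXiv:1702.01677.

\bibitem{AKsub}
S.~Albers and D.~Kraft.
Motivating time-inconsistent agents: A computational approach.
\emph{Theory of Computing Systems} 63:466--487, 2019. arXiv:1601.00479.

\bibitem{AKunc}
S.~Albers and D.~Kraft.
The price of uncertainty in present-biased planning.
In \emph{Proc.\ WINE 2017}. arXiv:1708.07715.

\bibitem{BDIS}
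T.~Belova, Y.~Dementiev, A.~Ignatiev and D.~Sagunov.
Structural approach to guiding a present-biased agent.
arXiv:2601.07763, 2026.

\bibitem{DFI}
Y.~Dementiev, F.~V. Fomin and A.~Ignatiev.
Inconsistent planning: When in doubt, toss a coin!
arXiv:2112.03329.

\bibitem{FFG}
F.~V. Fomin, P.~Fraigniaud and P.~A. Golovach.
Present-biased optimization.
arXiv:2012.14736.

\bibitem{KO}
J.~Kleinberg and S.~Oren.
Time-inconsistent planning: A computational problem in behavioral economics.
In \emph{Proc.\ EC 2014}, pages 547--564. arXiv:1405.1254.

\end{thebibliography}
\end{document}
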